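\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\g{\gamma}
\newcommand\G{\Gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Why do small fixed sets force orbit rigidity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Whyte proved that an action of a countable group on a
connected, locally connected, locally compact Hausdorff space can be
recovered from its orbits, provided the fixed sets of nontrivial
elements are nowhere dense and disconnect no connected open set. This
applies, for example, to actions on connected manifolds with fixed sets
of codimension two. The core of their argument is an extension of
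Sierpi\'nski's theorem on countable closed covers. We prove that
extension in a few lines, with one application of the Baire category
theorem, and deduce the rigidity theorem in full. The proof also works
when local compactness is replaced by complete metrizability.
\end{abstract}

\maketitle

\section*{Introduction}

The partition of a space into orbits usually carries much less
information than the group action that produced it. Fisher and Whyte
\cite{FW} found a general topological condition under which nothing is
lost. The purpose of this note is to give a short proof of their
theorem. Throughout, groups act by homeomorphisms on nonempty spaces,
and $\Fix(\g)=\{x \mid \g x=x\}$.

\begin{defn}
An {\em orbit equivalence} from an action $(X',\G')$ to an action
$(X,\G)$ is a homeomorphism $f:X'\to X$ with $f(\G'x)=\G f(x)$ for all
$x\in X'$. It is {\em equivariant} if there is a surjective homomorphism
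$\rho:\G'\to\G$ with $f\g'f^{-1}=\rho(\g')$ for all $\g'\in\G'$. We call
$(X,\G)$ {\em $C^0$ OE rigid} if all orbit equivalences onto it are
equivariant.
\end{defn}

When $\G'$ acts faithfully, such a $\rho$ is automatically an
isomorphism. The condition on fixed sets, taken from \cite{FW}, is the
following.

\begin{defn}
A closed set $Z\subset X$ is {\em small} if its interior is empty and
$U\setminus Z$ is connected for every connected open set $U\subset X$.
\end{defn}

\begin{theorem}
\label{theorem:main}
Let $X$ be a connected, locally connected space which is either locally
compact Hausdorff or completely metrizable. Suppose a countable group
$\G$ acts on $X$ with $\Fix(\g)$ small for each $\g\neq1$. Then:
\begin{enumerate}
\item every continuous map $h:X\to X$ with $h(x)\in\G x$ for all $x$ is
given by a unique element of $\G$;
\item the action is $C^0$ OE rigid.
\end{enumerate}
\end{theorem}

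For locally compact $X$ this is \cite[Theorem 3.4]{FW}, where (1) is
stated for homeomorphisms. Its best known case is
\cite[Theorem 0.3]{FW}:

\begin{corollary}
\label{corollary:codim2}
An action of a countable group on a connected topological manifold is
$C^0$ OE rigid whenever each nontrivial element has its fixed set inside
a submanifold of codimension at least two.
\end{corollary}

As in \cite{FW}, everything rests on a covering theorem: $X$ is not a
countable union of proper closed sets with small pairwise intersections.
The only earlier proof we know in the locally compact generality is that
of Fisher and Whyte. They show that finite unions of small sets are
small, modify the cover, and construct a precompact open set that avoids
one member of the cover while meeting infinitely many others. They then
iterate this construction and intersect the resulting nested sets. The
proof in Section \ref{section:covers} needs none of these steps. It
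applies Baire's theorem once, to the set of points interior to no member
of the cover, and then removes a single intersection $Y_i\cap Y_j$ from
a single connected open set.

Applying Baire's theorem to this exceptional set is an old device. It
gives the folklore proof that an interval has no nontrivial countable
partition into closed sets, a special case of Sierpi\'nski's theorem
\cite{Si}; see \cite{EFM,JK} for disjoint covers of other spaces. Our
contribution is the observation that the device handles small
intersections at no extra cost.

For manifolds there is another route to the covering theorem, through
Had\v{z}iivanov's strong Cantor manifolds; see
\cite[Section 1 and Proposition 2.1]{KKTV}. There one uses the countable
sum theorem of dimension theory and Mazurkiewicz's theorem to find a
continuum avoiding all the intersections at once, and then applies
Sierpi\'nski's theorem to it. Our proof of the covering theorem uses none
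of these three results. Earlier rigidity results for $\Z$ actions appear
in \cite[Remark 3.4]{BT} and \cite{GPS}. The results of \cite{FW} on
smooth orbit equivalences and geometric structures are independent of
the covering theorem and are not treated here.

\section{Elementary Tools}
\label{section:tools}

We use three standard facts. Interiors and boundaries are always taken
in $X$.

\begin{itemize}
\item[(A)] A connected set that meets an open set $V$ and misses
$\partial V$ is contained in $V$.

\item[(B)] Let $X$ be locally compact Hausdorff or completely
metrizable. If a nonempty closed set $F\subset X$ is covered by countably
many closed sets $Y_i$, then $\emptyset\neq U\cap F\subset Y_i$ for some
$i$ and some open $U\subset X$.

\item[(C)] A space with a dense connected subset is connected.
\end{itemize}

Fact (B) is the Baire category theorem for the subspace $F$, which is
again locally compact Hausdorff or completely metrizable.

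By (C), a closed subset $Z'$ of a small set $Z$ is small. Indeed, $Z'$
has empty interior, and for connected open $U$ the connected set
$U\setminus Z$ is dense in $U\setminus Z'$.

\section{Covers and Fixed Sets}
\label{section:covers}

In this section $X$ is as in Theorem \ref{theorem:main}. The locally
compact case of the next statement is \cite[Theorem 3.2]{FW}.

\begin{theorem}[Covers With Small Overlaps Are Trivial]
\label{theorem:cover}
Suppose $X$ is the union of countably many closed sets $Y_i$, with
$Y_i\cap Y_j$ small whenever $i\neq j$. Then one of the $Y_i$ is all of
$X$.
\end{theorem}

\begin{proof}
Put $V_i=\Int(Y_i)$ and $F=X\setminus\bigcup_i V_i$. Small sets have
empty interior, so the open sets $V_i$ are pairwise disjoint. Hence
$\partial V_j\subset F\cap Y_j$ for every $j$. If $F$ is empty, then
$X=V_i$ for some $i$ by connectedness, and we are done.

Suppose $F$ is nonempty. By (B) there are an index $i$ and an open set
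$U$ with
$$\emptyset\neq U\cap F\subset Y_i.$$
Shrinking $U$ around a point of $F$, we may take it to be connected.
Since $U$ is open and meets $F$, it lies in no member of the cover. In
particular there is a point $x\in U\setminus Y_i$. This point is not in
$F$, so $x\in V_j$ for some $j\neq i$. Now
$$U\cap\partial V_j\subset U\cap F\cap Y_j\subset Y_i\cap Y_j.$$
Thus the connected set $U\setminus(Y_i\cap Y_j)$ contains $x$ and misses
$\partial V_j$, so it lies in $V_j$ by (A). But then $U\subset Y_j$, a
contradiction.
\end{proof}

We pass from covers to actions by means of the coincidence sets $T_\g$
used in \cite{FW}.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
(1) The sets $T_\g=\{x \mid h(x)=\g x\}$ cover $X$, and they are closed
because $X$ is Hausdorff. For $\g\neq\delta$, the set
$T_\g\cap T_\delta$ is a closed subset of $\Fix(\g^{-1}\delta)$, hence
small. By Theorem \ref{theorem:cover}, $T_\g=X$ for some $\g$. This $\g$
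is unique, since $X$ itself is not small.

(2) Let $f$ be an orbit equivalence from $(X',\G')$ to $(X,\G)$. For
$\g'\in\G'$, the map $f\g'f^{-1}$ keeps each point in its $\G$ orbit, so
by (1) it is given by a unique element $\rho(\g')\in\G$. Uniqueness makes
$\rho$ a homomorphism. Its image $\Lambda$ has the same orbits as $\G$
and, being a subgroup of $\G$, satisfies the hypotheses of the theorem.
Applying (1) to $\Lambda$, with $h$ any element of $\G$, gives
$\Lambda=\G$.
\end{proof}

\section{Manifolds and Other Examples}
\label{section:examples}

To obtain Corollary \ref{corollary:codim2} from Theorem
\ref{theorem:main} we need only the familiar fact that closed subsets of
codimension two submanifolds are small. We include a proof for
completeness. Here a submanifold $N$ is, as usual, locally flat: each
point of $N$ is the origin of a chart in which $N$ is a linear subspace.

\begin{lemma}
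\label{lemma:codim2}
If a closed subset $Z$ of a manifold lies in a submanifold $N$ of
codimension at least two, then $Z$ is small.
\end{lemma}

\begin{proof}
Clearly $Z$ has empty interior. If $B$ is an open ball and $L$ is a
linear subspace of codimension at least two, then $B\setminus L$ is
connected. Indeed, given $a,b\in B\setminus L$, choose $c\in B$ outside
the proper subspaces spanned by $L\cup\{a\}$ and by $L\cup\{b\}$; the
segments $[a,c]$ and $[c,b]$ miss $L$.

Now let $U$ be connected and open. Each $p\in U$ has an open
neighborhood $B\subset U$ with $B\setminus Z$ connected. For $p\notin Z$
take a ball missing $Z$. For $p\in Z$ take a ball in a chart flattening
$N$, and apply (C) to $B\setminus N\subset B\setminus Z$. A locally
constant function on $U\setminus Z$ is constant on each $B\setminus Z$.
The constants of overlapping balls agree, because $Z$ has empty interior.
The function therefore extends to a locally constant function on $U$, and
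so is constant. Hence $U\setminus Z$ is connected.
\end{proof}

The lemma, and with it the corollary, also holds for wildly embedded
submanifolds. In that case it is the classical statement that a subset
of dimension at most $n-2$ in a connected $n$-manifold has empty interior
and connected complement \cite[Theorems IV.3, IV.4 and their
corollaries]{HW}, applied to $Z\cap U$ in $U$. The ambient manifold $M$
may have boundary as well: for connected open $U$, the set
$U\setminus\partial M$ is connected and dense in $U$, so by (C) smallness
can be checked away from $\partial M$.

Compactness of the manifold plays no role. Connectedness, which is left
implicit in \cite[Theorem 0.3]{FW}, cannot be dropped.

\begin{example}
Let $\Z/4$ and $\Z/2\times\Z/2$ act on $S^2\times\{1,2,3,4\}$, trivially
on the first factor and simply transitively on the second. Both actions
are free and they have the same orbits, but the groups are not
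isomorphic.
\end{example}

Finally, the completely metrizable case of Theorem \ref{theorem:main}
reaches spaces that have no nonempty precompact open sets.

\begin{example}
Let $\G$ be a countable group of affine homeomorphisms of a real Banach
space, and suppose the fixed set of each nontrivial element is empty or
has codimension at least two. The proof of Lemma \ref{lemma:codim2}
applies unchanged to closed affine subspaces of codimension at least two.
The fixed sets are therefore small, and the action is $C^0$ OE rigid.
\end{example}

\end{document}
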